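\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bD}{\mathbf D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Cox rings of log canonical pairs]{Cox rings of log canonical pairs
with nef anti-log canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
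Let $(X,\Delta)$ be a projective log canonical pair, not necessarily
$\Q$-factorial, with $-(K_X+\Delta)$ nef. We prove that the Cox ring of $X$
is finitely generated if and only if $-(K_X+\Delta)$ is semi-ample and finite
generation holds over one canonically determined point of the anti-log
canonical model. This gives an answer to Park's characterisation problem for
log canonical weak Fano pairs. The main step is a purity theorem for the
locus where a multi-section algebra is not finitely generated. Using the
recent abundance theorem, we also show that finite generation can be tested
on log canonical places alone.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$.

\medskip
\textbf{Cox rings and log canonical centres.}
By Birkar, Cascini, Hacon and McKernan \cite{BCHM}, a $\Q$-factorial klt Fano
pair is a Mori dream space. Hu \cite{Hu} constructed good minimal models for
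log canonical (lc) pairs with an ample divisor in the boundary; see also
\cite{HH}. In the appendix to \cite{Hu}, Park deduced that $\Q$-factorial lc
Fano pairs are Mori dream spaces, as conjectured by Cascini and Gongyo. He
then considered the problem of characterising the lc \emph{weak} Fano pairs
with finitely generated Cox ring, and showed that rational chain
connectedness is neither necessary nor sufficient.

We give a characterisation for all lc pairs with $-(K_X+\Delta)$ nef. For a
contraction $f\colon X\to Z$ and a tuple $\bD=(D_1,\dots,D_r)$ of integral
Weil divisors on $X$, the \emph{multi-section algebra} is
$$
\cR(X/Z,\bD)=\bigoplus_{(m_1,\dots,m_r)\in\N^r}
f_*\cO_X(m_1D_1+\dots+m_rD_r).
$$
We write $R(X,\bD)$ when $Z$ is a point. An \emph{lc image} is either $Z$ or
the image in $Z$ of an lc centre of $(X,\Delta)$. If $X$ is projective and
$-(K_X+\Delta)$ is $\R$-linearly equivalent to the pull-back of an ample
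divisor on $Z$, then one lc image is contained in all the others
(Lemma~\ref{l-smallest}).

\begin{thm}\label{t-main}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ nef. Then
$\Cl(X)$ and $\Cox(X)$ are finitely generated if and only if the following
two conditions hold.
\begin{enumerate}
\item The divisor $-(K_X+\Delta)$ is semi-ample.
\item Let $f\colon X\to Z$ be the contraction that it defines, and let $\eta$
be the generic point of the smallest lc image. Then for every tuple $\bD$ the
stalk $\cR(X/Z,\bD)_\eta$ is a finitely generated $\cO_{Z,\eta}$-algebra.
\end{enumerate}
\end{thm}

Condition (1) is not automatic, even for weak Fano pairs \cite{Gongyo}. For a
$\Q$-factorial Fano pair both conditions are trivial. The next corollary says
that $\Q$-factoriality is needed at only one point.

\begin{cor}\label{c-fano}
Let $(X,\Delta)$ be a projective lc pair which is not klt and has
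$-(K_X+\Delta)$ ample. Let $\eta$ be the generic point of its smallest lc
centre. If $\cO_{X,\eta}$ is $\Q$-factorial, or if $X$ is of klt type near
$\eta$, then $\Cl(X)$ and $\Cox(X)$ are finitely generated. If
$\dim\cO_{X,\eta}\le 2$, they are finitely generated exactly when
$\cO_{X,\eta}$ is $\Q$-factorial.
\end{cor}

At the other extreme, $\eta$ is the generic point of $Z$.

\begin{cor}\label{c-fibre}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ semi-ample, and
let $f\colon X\to Z$ be the associated contraction. Suppose that every lc
centre dominates $Z$. Then $\Cl(X)$ and $\Cox(X)$ are finitely generated if
and only if all multi-section rings of the generic fibre of $f$ are finitely
generated. If the generic fibre is a curve, this means that its divisor
classes of degree zero are torsion.
\end{cor}

For an elliptic fibration with a section, the last condition is finiteness of
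the Mordell--Weil group. This criterion was known for rational elliptic
surfaces \cite{Totaro,AL} and for cubic elliptic varieties \cite{HLTU}.

\medskip
\textbf{Purity.}
Theorem~\ref{t-main} rests on a relative statement. Call $\bD$ \emph{big over
$Z$} if some non-negative combination of the $D_i$ is big over $Z$.

\begin{thm}\label{t-purity}
Let $(X,\Delta)$ be an lc pair and $f\colon X\to Z$ a contraction with
$K_X+\Delta\sim_\R 0/Z$. Let $\bD$ be big over $Z$. Then the set of points of
$Z$ at which the stalk of $\cR(X/Z,\bD)$ is not finitely generated is a
(possibly empty) union of lc images.
\end{thm}

\textbf{A valuative criterion.}
By taking cones, the question of finite generation for any projective lc
Calabi--Yau pair occurs as an instance of condition (2); see
Example~\ref{e-cone}. For that question too, only the lc places matter.

\begin{thm}\label{t-val}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ semi-ample. A
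ring $R(X,\bD)$ is finitely generated if and only if it contains non-zero
homogeneous elements $s_1,\dots,s_t$ with the following property.

Let $s\ne0$ be homogeneous, and let $v$ be the trivial valuation or the
valuation of an lc place of $(X,\Delta)$. Then there are $k>0$ and a monomial
$u$ in the $s_j$, of the same multidegree as $s^k$, such that $v(s^k/u)\ge0$.
\end{thm}

\begin{cor}\label{c-plt}
Let $(X,\Delta)$ be a $\Q$-factorial projective plt pair with $-(K_X+\Delta)$
semi-ample. Then $X$ is a Mori dream space if and only if the prime divisors
not contained in $\lfloor\Delta\rfloor$ span a finitely generated cone in
$\Cl(X)_\Q$.
\end{cor}

Theorem~\ref{t-val} and Corollary~\ref{c-plt} use the existence of good
minimal models for all lc pairs, proved in the recent preprints
\cite{Abund,HL}. The other results do not depend on it.

\medskip
\textbf{Earlier work and scope.}
Our proofs are reductions to the closure theorem of Hacon and Xu \cite{HX}
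and to Hu's theorem. The projective bundle in Lemma~\ref{l-bundle} is a
standard device, which Park also uses. Finite generation for a Weil divisor
that avoids the lc centres is a known consequence of the closure theorem
(cf.\ \cite{Has}). For klt Calabi--Yau fibrations, the passage from the
generic fibre to the total space was studied by Li \cite{Li}. What we add is
the treatment of divisors whose base loci contain lc centres, and the
reduction of the global problem to one point.

The other subject of \cite{Hu} is termination. For pairs with a big or ample
part in the boundary, termination without scaling is treated in
\cite{Has26,Term}. Termination of arbitrary flips is the main problem that
remains. We have not been able to settle it, and this paper solves only the
narrower problem on Cox rings.

\section{Preliminaries}

Varieties are normal and quasi-projective. A \emph{contraction} is a
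projective morphism $f\colon X\to Z$ with $f_*\cO_X=\cO_Z$. An \emph{lc
place} is a prime divisor over $X$ of log discrepancy zero, and an \emph{lc
centre} is the centre of an lc place. Sections of divisors are regarded as
rational functions. Other terminology follows \cite{KM}.

\medskip
\textbf{Results from the minimal model program.}
All boundaries in the next four theorems are $\Q$-divisors.

\begin{thm}[{\cite[Corollary 1.2]{Hu}, \cite[Theorem 1.5]{HH}}]\label{t-Hu}
If $(X,B+A)$ is a projective lc pair with $B\ge0$ and $A\ge0$ ample, then its
log canonical ring is finitely generated.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{HX}}]\label{t-HX}
Let $(W,\Psi)$ be a dlt pair projective over $Z$, and let $U\subseteq Z$ be a
non-empty open set whose preimage meets every stratum of
$\lfloor\Psi\rfloor$. If the restriction of $(W,\Psi)$ has a good minimal
model over $U$, then $(W,\Psi)$ has one over $Z$.
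\end{thm}

\begin{thm}[{\cite[Theorem 3.4]{Birkar}}]\label{t-Birkar}
Let $(W,\Psi)$ be $\Q$-factorial dlt and let $W\to T$ be projective and
birational. Suppose that $K_W+\Psi\sim_\Q N/T$, with $N\ge0$ exceptional over
$T$. Then some $(K_W+\Psi)$-MMP over $T$ terminates and contracts $N$.
\end{thm}

\begin{thm}[\cite{Abund,HL}]\label{t-abund}
A projective lc pair whose log canonical divisor is pseudo-effective has a
good minimal model. In particular, the log canonical ring of every projective
lc pair is finitely generated.
\end{thm}

Theorem~\ref{t-abund} is used only in Section~\ref{s-val}.

\medskip
\textbf{Rational boundaries.}
Suppose that $(X,\Delta)$ is lc and $K_X+\Delta\sim_\R f^*D_Z$. Write
$$
K_X+\Delta+\sum a_j\dv(\varphi_j)=\sum c_l\,f^*H_l
$$
with the $H_l$ Cartier. This is a system of rational affine equations in the
$a_j$, the $c_l$ and the coefficients of $\Delta$. Take a nearby rational
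point of the smallest rational affine space containing the given solution.
The log discrepancies on a fixed log resolution are rational affine functions
on this space. Hence the new pair is lc and has the same lc places. If $D_Z$
was ample, it stays ample. So whenever $K_X+\Delta\sim_\R f^*D_Z$, we may and
do assume that $\Delta$ and $D_Z$ are $\Q$-divisors and
$K_X+\Delta\sim_\Q f^*D_Z$.

\medskip
\textbf{Multi-section algebras.}
We use two standard facts; see \cite[Section 1.1.2]{ADHL}. They apply over
open subsets of $Z$ and to stalks.
\begin{itemize}
\item[(V1)] A multi-section algebra is finitely generated if and only if a
given Veronese subalgebra of finite index is.
\item[(V2)] Suppose that each member of $\bD'$ is linearly equivalent to a
non-negative integral combination of members of $\bD$. If $\cR(X/Z,\bD)$ is
finitely generated, then so is $\cR(X/Z,\bD')$. Indeed, the latter is the
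degree zero part of a graded polynomial algebra over the former.
\end{itemize}

\begin{lem}\label{l-cox}
Let $X$ be projective. Then $\Cl(X)$ and $\Cox(X)$ are finitely generated if
and only if every $R(X,\bD)$ is finitely generated. In this case every nef
$\R$-Cartier divisor on $X$ is semi-ample.
\end{lem}

\begin{proof}
The ring $R(X,\bD)$ is the degree zero part of a graded polynomial algebra
over $\Cox(X)$, which gives one implication.

Conversely, let $\pi\colon W\to X$ be a resolution, $L$ a numerically trivial
divisor on $W$, and $B$ an ample divisor on $X$. For every $k$ the divisor
$kL+\pi^*B$ is big. So the cone spanned by the degrees of the non-zero
homogeneous elements of $R(X,(\pi_*L,B))$ contains all $(k,1)$. This cone is
closed by finite generation, so it contains $(1,0)$. Thus $mL+\dv(s)$ has
effective push-forward for some $m>0$ and some $s$. It is effective by the
negativity lemma, and it is numerically trivial, so it is zero. Hence every
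numerically trivial class on $W$ is torsion. It follows that $\Pic^0(W)=0$
and that $\Cl(X)$ is finitely generated. If $\bD$ generates $\Cl(X)$ as a
semigroup, then $\Cox(X)$ is a quotient of $R(X,\bD)$.

For the last claim, note that $\Pic(X)_\R=N^1(X)_\R$ by what we have just
shown. Take Cartier divisors generating $\Pic(X)$ as a semigroup, and
homogeneous generators of their multi-section ring. For $x\in X$, let $C_x$
be the cone spanned by the classes of the generators that do not vanish at
$x$. Only finitely many cones occur. Their intersection is therefore rational
polyhedral, and its rational points are exactly the semi-ample classes. Being
closed and containing the ample classes, it is the nef cone.
\end{proof}

\textbf{Lc images.}

\begin{lem}\label{l-smallest}
Let $(X,\Delta)$ be a projective lc pair and $f\colon X\to Z$ a contraction
with $K_X+\Delta\sim_\Q -f^*A$, where $A$ is ample. Then there is a smallest
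lc image.
\end{lem}

\begin{proof}
A log resolution of $(X,\Delta)$ makes $[Z,-A]$ a quasi-log canonical pair
whose strata are the lc images. We use two results of Ambro and Fujino
(\cite{Ambro}, \cite[Section 6.3]{Fujino}). First, since $A$ is ample,
$H^1(Z,\mathcal I_{Z'})=0$ for every reduced union $Z'$ of strata. So every
such union is connected. Second, the intersection of two strata is a union of
strata. Thus two minimal strata meet, and therefore coincide.
\end{proof}

\section{Multi-section algebras as log canonical algebras}\label{s-lc}

In this section $(X,\Delta)$ is lc and $f\colon X\to Z$ is a contraction with
$K_X+\Delta\sim_\Q f^*D_Z$. We write
$\cR=\cR(X/Z,\bD)=\bigoplus_k\cR_k$, graded by total degree. Each $\cR_k$ is
coherent. We assume that $\cR_k\neq0$ for some $k>0$, since otherwise there
is nothing to prove.

\begin{lem}\label{l-bundle}
After replacing $\bD$ by a multiple, there are a $\Q$-factorial dlt pair
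$(P,\Delta_P)$, a contraction $P\to X$ with composite $p\colon P\to Z$, a
reduced divisor $E\le\lfloor\Delta_P\rfloor$ and a Cartier divisor $L$ on $P$
such that:
\begin{enumerate}
\item $K_P+\Delta_P\sim_\Q p^*D_Z$;
\item $\cR=\bigoplus_k(p|_{P\setminus E})_*\cO_{P\setminus E}(kL)$;
\item the valuation of each lc place of $(P,\Delta_P)$ restricts on $\C(X)$
to the trivial valuation or to a multiple of that of an lc place of
$(X,\Delta)$.
\end{enumerate}
In particular, every lc centre of $(P,\Delta_P)$ maps onto an lc image of
$(X,\Delta)$.
\end{lem}

\begin{proof}
Let $(X',\Delta')\to(X,\Delta)$ be a $\Q$-factorial dlt blow-up, with reduced
exceptional divisor $E'\le\lfloor\Delta'\rfloor$. After taking a multiple,
the strict transforms $D_i'$ are Cartier. The varieties $X$ and
$X'\setminus E'$ have the same prime divisors, so $\cR$ can be computed on
$X'\setminus E'$.

Let $\rho\colon P=\mathbb P(\bigoplus_i\cO_{X'}(D_i'))\to X'$. Let $L$ be a
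tautological divisor and $\Lambda$ the sum of the coordinate hyperplanes. Put
$\Delta_P=\rho^*\Delta'+\Lambda$ and $E=\rho^*E'$. Then (2) holds, and (1)
follows from $K_P+\Lambda\sim\rho^*K_{X'}$. Locally on $X'$, the pair
$(P,\Delta_P)$ is the product of $(X',\Delta')$ with $\mathbb P^{r-1}$ and
its toric boundary. So it is dlt, and its lc places are given by monomial
valuations at the generic points of strata. This gives (3).
\end{proof}

Setup $(\ast)$. Choose $m>0$, a Cartier divisor $H$ on $Z$, and a non-zero
finite-dimensional subspace $V\subseteq H^0(Z,\cR_m(H))\subseteq\C(P)$. Take
a resolution $\pi\colon W\to P$ on which $V$ generates an invertible sheaf
$\cO_W(M)$. Put
$$
g=p\circ\pi,\qquad F=\pi^*(mL+p^*H)-M,
$$
and write
$$
K_W+\Theta=\pi^*(K_P+\Delta_P)+N,
$$
where $\Theta,N\ge0$ have no common component. Then $N$ is $\pi$-exceptional.
After further blow-ups, the exceptional locus of $\pi$ together with the
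supports of $\Theta$ and $F$ is a simple normal crossing divisor.

The coefficients of $F$ are non-negative outside $\pi^{-1}(E)$. Therefore
\begin{equation}\label{e-incl}
g_*\cO_W(kM)\subseteq\cR_{km}(kH)\qquad\text{for all }k\ge0.
\end{equation}
We say that $V$ \emph{computes $\cR$ over} an open set $U\subseteq Z$ if
\eqref{e-incl} is an equality on $U$ for all $k$.

\begin{lem}\label{l-open}
\begin{enumerate}
\item The algebra $\cR$ is finitely generated over an open set $U$ if and
only if some $V$ computes it over $U$.
\item If the stalk $\cR_z$ is finitely generated, then $\cR$ is finitely
generated over a neighbourhood of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $V$ computes $\cR$ over $U$, use (V1) and the fact that $M$ is free.
Conversely, choose $m$ such that $\bigoplus_k\cR_{km}$ is generated by
$\cR_m$ over $U$. Then choose $H$ ample and $V$ generating $\cR_m(H)$. Over
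$U$, the products of $k$ elements of $V$ generate $\cR_{km}(kH)$, and they
are sections of $kM$.

(2) Make the same choices, now with $\bigoplus_k\cR_{km,z}$ generated by
$\cR_{m,z}$. Let $\Sigma$ be the finite set of prime divisors on $W$ that are
$\pi$-exceptional, lie in $\pi^{-1}(E)$, or occur in $F$. Choose an affine
neighbourhood $U$ of $z$ that misses $g(S)$ whenever $S\in\Sigma$ and
$z\notin g(S)$.

Let $s\in H^0(U,\cR_{km}(kH))$, and let $S$ be a prime divisor meeting
$g^{-1}(U)$. We claim that $\ord_S(s)+k\mult_SM\ge0$. If $S\notin\Sigma$,
this follows from Lemma~\ref{l-bundle}(2). If $S\in\Sigma$, then $z\in g(S)$,
and the claim holds because $s$ is a form of degree $k$ in elements of $V$
with coefficients in $\cO_{Z,z}$. Hence $V$ computes $\cR$ over $U$.
\end{proof}

The next proposition turns $\cR$ into a log canonical algebra as soon as $V$
gives the correct orders of poles along the lc places.

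\begin{prop}\label{p-lc}
In Setup $(\ast)$, suppose that
\begin{equation}\label{e-hyp}
\ord_S(s)+k\mult_SM\ge0
\end{equation}
for every component $S$ of $\lfloor\Theta\rfloor$, every $k$, and every
section $s$ of $\cR_{km}(kH)$ on an open set meeting $g(S)$. Then there is an
integral divisor $\Gamma\ge0$ on $W$ such that
\begin{equation}\label{e-eq}
g_*\cO_W\bigl(k(M+\Gamma)+N'\bigr)=\cR_{km}(kH)
\end{equation}
for all $k\geq 0$ and all $\pi$-exceptional integral divisors $N'\ge0$.

Moreover, for every sufficiently small rational $\epsilon>0$ there is a
$\Q$-boundary $\Psi$ such that $(W,\Psi)$ is log smooth,
$\lfloor\Psi\rfloor=\lfloor\Theta\rfloor$, and
\begin{equation}\label{e-adj}
K_W+\Psi\sim_\Q g^*D_Z+\epsilon(M+\Gamma)+N.
\end{equation}
Consequently there are isomorphisms
\begin{equation}\label{e-alg}
g_*\cO_W\bigl(l(K_W+\Psi)\bigr)\cong
\cR_{l\epsilon m}\bigl(l(D_Z+\epsilon H)\bigr),
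\end{equation}
compatible with multiplication, for all sufficiently divisible $l$.
\end{prop}

\begin{proof}
Let $\Gamma_1$ be the part of $F$ supported on the prime divisors that are
neither $\pi$-exceptional nor components of $\lfloor\Theta\rfloor$. None of
them lies in $\pi^{-1}(E)$, so $\Gamma_1\ge0$. Put $Q=\pi_*(M+\Gamma_1)$,
which is $\Q$-Cartier because $P$ is $\Q$-factorial. Let $\Gamma_2$ be the
sum of the $\pi$-exceptional prime divisors not in $\lfloor\Theta\rfloor$.
Choose an integer $c\ge0$ such that $M+c\Gamma_2\ge\pi^*Q$ along every
component of $\Gamma_2$, and set $\Gamma=\Gamma_1+c\Gamma_2$.

Outside $E$ we have $Q\le mL+p^*H$. This gives the inclusion $\subseteq$ in
\eqref{e-eq}. For the other inclusion, let $s$ be a local section of
$\cR_{km}(kH)$, and consider the divisor $\dv(s)+k(M+\Gamma)$.
\begin{itemize}
\item It is non-negative along the components of $\lfloor\Theta\rfloor$, by
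\eqref{e-hyp}.
\item It is non-negative along the remaining non-exceptional divisors,
because there $M+\Gamma$ agrees with $\pi^*(mL+p^*H)$.
\end{itemize}
These two facts give $\dv(s)+kQ\ge0$ on $P$. Pulling back to $W$ and using
the choice of $c$, we see that $\dv(s)+k(M+\Gamma)$ is also non-negative
along $\Gamma_2$. This proves \eqref{e-eq}.

Let $G$ be a general member of the free linear system given by $V$, and put
$\Psi=\Theta+\epsilon(G+\Gamma)$. Its support has simple normal crossings,
and $G+\Gamma$ has no component in $\lfloor\Theta\rfloor$. So $\Psi$ has the
stated properties for small $\epsilon$. Finally, \eqref{e-alg} follows from
\eqref{e-eq} and \eqref{e-adj}.
\end{proof}

\section{Purity}

We keep the notation of Section~\ref{s-lc}.

\begin{prop}\label{p-ext}
Suppose that $\bD$ is big over $Z$, and that $\cR$ is finitely generated over
an open set $U$ meeting every lc image. Let $V$ compute $\cR$ over $U$. Then
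\eqref{e-hyp} holds. For the resulting pair $(W,\Psi)$, the divisor
$K_W+\Psi$ is big over $Z$, and there is a good minimal model over $Z$. In
particular, $\cR$ is finitely generated over $Z$.
\end{prop}

\begin{proof}
\emph{Step 1.} Each stratum of $\lfloor\Theta\rfloor$ is an lc centre of the
crepant sub-pair $(W,\Theta-N)$. By Lemma~\ref{l-bundle} it maps onto an lc
image, so it meets $W_U=g^{-1}(U)$. Thus \eqref{e-hyp} can be checked over
$U$, where it holds by the choice of $V$. Let $\Gamma$ and $\Psi$ be given by
Proposition~\ref{p-lc}.

\emph{Step 2.} Let $D$ be a non-negative integral combination of the $D_i$
that is big over $Z$. By Kodaira's lemma, for a suitable $k>0$ each divisor
$kD+D_i$ defines a birational map on the generic fibre of $f$. Hence the
quotients of sections of $\cR$ of equal total degree generate $\C(P)$. It
follows that $M$ is big over $Z$, and by \eqref{e-adj} so is $K_W+\Psi$. Let
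$h\colon W_U\to T_U$ be the birational contraction over $U$ defined by $M$.
Thus $M\sim h^*M_T$ on $W_U$, with $M_T$ ample over $U$.

\emph{Step 3.} Every component $S$ of $\Gamma+N$ that meets $W_U$ is
$h$-exceptional. Otherwise $h_*\cO_{W_U}(S)$ would strictly contain
$\cO_{T_U}$. For $k\gg0$, the sheaf $g_*\cO_W(kM+S)$ would then strictly
contain $g_*\cO_W(kM)$ on $U$. But the first sheaf lies in $\cR_{km}(kH)$ by
\eqref{e-eq}, and the second equals $\cR_{km}(kH)$ on $U$.

\emph{Step 4.} Over $T_U$ we have $K_W+\Psi\sim_\Q\epsilon\Gamma+N$. By
Step~3 and Theorem~\ref{t-Birkar}, an MMP over $T_U$ terminates and contracts
this divisor. On its output, the log canonical divisor is $\Q$-linearly
equivalent over $U$ to the pull-back of $\epsilon M_T$. So this output is a
good minimal model over $U$. By Step~1 and Theorem~\ref{t-HX}, the pair
$(W,\Psi)$ has a good minimal model over $Z$. Finite generation of $\cR$ now
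follows from \eqref{e-alg} and (V1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-purity}]
Let $Y\subseteq Z$ be the locus in question. It is closed by
Lemma~\ref{l-open}(2). Suppose that an irreducible component $Y_0$ of $Y$ is
not an lc image. In particular $Y_0\ne Z$. Remove from $Z$ the other
components of $Y$ and the lc images contained in $Y_0$. This does not remove
the generic point of $Y_0$. Now $U=Z\setminus Y_0$ meets every lc image, and
$\cR$ is finitely generated over $U$. By Proposition~\ref{p-ext}, it is
finitely generated over $Z$, a contradiction.
\end{proof}

\section{From local to global finite generation}

\begin{prop}\label{p-global}
Let $(X,\Delta)$ be a projective lc pair and $f\colon X\to Z$ a contraction
with $K_X+\Delta\sim_\Q-f^*A$, where $A$ is ample. Let $\bD$ be big over $Z$.
If $\cR(X/Z,\bD)$ is finitely generated over $Z$, then $R(X,\bD)$ is finitely
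generated.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p-ext} with $U=Z$ and $D_Z=-A$. Choose $\epsilon$ so
small that $A'=A-\epsilon H$ is ample. Let $\tau\colon T\to Z$ be the log
canonical model of $(W,\Psi)$ over $Z$. It is birational to $W$, the induced
pair $(T,\Psi_T)$ is lc, and $K_T+\Psi_T$ is $\tau$-ample. By \eqref{e-alg},
$$
H^0\bigl(T,l(K_T+\Psi_T+\tau^*A')\bigr)\cong H^0(Z,\cR_{l\epsilon m})
$$
for all sufficiently divisible $l$. So by (V1) it is enough to show that the
section ring of $K_T+\Psi_T+\tau^*A'$ is finitely generated.

For small rational $\delta>0$, the divisor
$\delta(K_T+\Psi_T)+(1+\delta)\tau^*A'$ is ample. Let $A_T\ge0$ be a general
divisor $\Q$-linearly equivalent to it, so that $(T,\Psi_T+A_T)$ is lc. Then
$$
K_T+\Psi_T+A_T\sim_\Q(1+\delta)(K_T+\Psi_T+\tau^*A'),
$$
and Theorem~\ref{t-Hu} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
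Assume (1) and (2), and let $\bD$ be any tuple. By (V2), we may add an ample
divisor to $\bD$, so that it is big over $Z$. By Theorem~\ref{t-purity}, the
locus where $\cR(X/Z,\bD)$ is not finitely generated is a union of lc images.
Every lc image contains $\eta$, so this locus is empty by (2). Then
$R(X,\bD)$ is finitely generated by Lemma~\ref{l-open}(2) and
Proposition~\ref{p-global}. We conclude by Lemma~\ref{l-cox}.

Conversely, suppose that $\Cl(X)$ and $\Cox(X)$ are finitely generated. Then
(1) holds by Lemma~\ref{l-cox}. Choose an effective ample Cartier divisor $H$
on $Z$ that does not contain $\eta$. The ring of sections of $\cR(X/Z,\bD)$
on the affine open set $Z\setminus H$ is a quotient of $R(X,(\bD,f^*H))$,
which is finitely generated. This gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-fano}]
Here $f$ is the identity. If $\cO_{X,\eta}$ is $\Q$-factorial, condition (2)
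follows from (V1). If $X$ is of klt type near $\eta$, then over a
neighbourhood of $\eta$ it has a small $\Q$-factorialisation, which is a
relative Mori dream space by \cite{BCHM}. So (2) holds again.

Finally, suppose that $\Cl(X)$ and $\Cox(X)$ are finitely generated and that
$\dim\cO_{X,\eta}\le2$. Let $D$ be a Weil divisor. By (2) and
\cite[Lemma 6.2]{KM}, it becomes $\Q$-Cartier on a small projective
modification of a neighbourhood of $\eta$. Such a modification is an
isomorphism over points of codimension at most two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-fibre}]
The only lc image is $Z$, so the first statement is Theorem~\ref{t-main}.
Suppose that the generic fibre is a curve $C$, and let $B$ be an ample
divisor on $C$. If all classes of degree zero are torsion, then every divisor
is $\Q$-linearly equivalent to a multiple of $B$. Since $R(C,(B,-B))$ is
finitely generated, so is every multi-section ring, by (V1) and (V2).
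Conversely, let $D$ have degree zero. If $R(C,(D,B))$ is finitely generated,
its cone of degrees is closed and contains every $(k,1)$. Thus some positive
multiple of $D$ has a section, and $D$ is torsion.
\end{proof}

\section{The valuative criterion}\label{s-val}

\begin{proof}[Proof of Theorem~\ref{t-val}]
If the ring is finitely generated, take homogeneous generators. Then $s$ is a
linear combination of monomials of its multidegree, and one of these has
valuation at most $v(s)$.

For the converse, add to $\Delta$ a general divisor with small coefficients
that is $\Q$-linearly equivalent to $-(K_X+\Delta)$. This does not change the
lc places. So we may assume that $K_X+\Delta\sim_\Q0$, and we use
Section~\ref{s-lc} with $Z$ a point and $H=0$.

Discard the constants among the $s_j$. The stated property is preserved when
the $s_j$ are replaced by powers. It therefore passes to multiples of $\bD$,
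and we may assume that all $s_j$ have the same total degree $m$. Let $V$ be
their span.

Let $S$ be a component of $\lfloor\Theta\rfloor$, and let $s\neq0$ be
multihomogeneous of total degree $km$. By Lemma~\ref{l-bundle}(3), the
hypothesis applies to the restriction of $\ord_S$ to $\C(X)$. It gives $n>0$
and a monomial $u$ of degree $nk$ in the $s_j$ such that
$$
n\ord_S(s)\ge\ord_S(u)\ge-nk\mult_SM.
$$
The multihomogeneous elements span $\cR_{km}$, so \eqref{e-hyp} holds. By
\eqref{e-alg}, the ring $R(X,\bD)$ has a Veronese subring in common with the
log canonical ring of $(W,\Psi)$. The latter is finitely generated by
Theorem~\ref{t-abund}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-plt}]
The only lc places are the components $S_1,\dots,S_e$ of
$\lfloor\Delta\rfloor$. Let $\mathcal C\subseteq\Cl(X)_\Q$ be the cone in the
statement.

Suppose that $\Cox(X)$ is finitely generated, and fix homogeneous generators.
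Let $\mathcal C_0$ be the cone spanned by their degrees. Let $\mathcal C_j$
be spanned by the degrees of those that do not vanish on $S_j$. If a linear
system has a member avoiding $S_j$ for each $j$, then its general member
avoids all the $S_j$. Hence $\mathcal C=\bigcap_{j=0}^e\mathcal C_j$, which
is finitely generated.

Conversely, let $\mathcal C$ be spanned by prime divisors $G_1,\dots,G_r$ not
contained in $\lfloor\Delta\rfloor$. The canonical sections of the $G_i$
satisfy the condition of Theorem~\ref{t-val}, because a section of
$\sum m_iG_i$ has no pole along any $S_j$. So $R(X,(G_1,\dots,G_r))$ is
finitely generated.

The $G_i$ and the $S_j$ span $\Cl(X)_\Q$. By the negativity lemma, $\Pic^0$
of a resolution injects into $\Cl(X)$. It is therefore zero, and $\Cl(X)$ is
finitely generated. By Gordan's lemma, the classes in $\Cl(X)$ that map into
$\mathcal C$ form a finitely generated semigroup. Let $\bD$ generate it. By
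(V1) and (V2), the ring $R(X,\bD)$ is finitely generated. Every effective
divisor is the sum of a non-negative combination of the $S_j$ and an
effective divisor with class in this semigroup. Hence $\Cox(X)$ is generated
by the image of $R(X,\bD)$ and the canonical sections of the $S_j$.
\end{proof}

\begin{exa}\label{e-cone}
Let $(S,B)$ be a projective lc pair of positive dimension with
$K_S+B\sim_\Q0$. Let $(X,\Delta)$ be the projective cone over it with respect
to an ample line bundle. Then $(X,\Delta)$ is lc, $-(K_X+\Delta)$ is ample,
and $\eta$ is the vertex. We have $\Cl(X)\cong\Cl(S)$, and when this group is
finitely generated, $\Cox(X)\cong\Cox(S)[x]$. So condition (2) of
Theorem~\ref{t-main} holds exactly when $\Cl(S)$ and $\Cox(S)$ are finitely
generated.

For instance, let $S$ be a K3 surface with infinitely many $(-2)$-curves.
Then $X$ is an lc Fano variety with finitely generated class group, smooth
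away from $\eta$, whose Cox ring is not finitely generated. Thus the
hypothesis at $\eta$ in Corollary~\ref{c-fano} cannot be dropped.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Ambro} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst.
Math. 240 (2003).

\bibitem{AL} M. Artebani, A. Laface, \emph{Cox rings of surfaces and the
anticanonical Iitaka dimension}, Adv. Math. 226 (2011).

\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, \emph{Cox
rings}, Cambridge University Press, 2015.

\bibitem{Birkar} C. Birkar, \emph{Existence of log canonical flips and a
special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem{Fujino} O. Fujino, \emph{Foundations of the minimal model program},
MSJ Memoirs 35, 2017.

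\bibitem{Gongyo} Y. Gongyo, \emph{On weak Fano varieties with log canonical
singularities}, J. Reine Angew. Math. 665 (2012).

\bibitem{HX} C. D. Hacon, C. Xu, \emph{Existence of log canonical closures},
Invent. Math. 192 (2013).

\bibitem{Has} K. Hashizume, \emph{A class of singularity of arbitrary pairs
and log canonicalizations}, Asian J. Math. 24 (2020).

\bibitem{Has26} K. Hashizume, \emph{Full termination of MMP for klt pairs
with big boundaries}, arXiv:2609.33679.

\bibitem{HH} K. Hashizume, Z. Hu, \emph{On minimal model theory for log
abundant lc pairs}, J. Reine Angew. Math. 767 (2020).

\bibitem{HLTU} J. Hausen, A. Laface, A. L. Tironi, L. Ugaglia, \emph{On cubic
elliptic varieties}, preprint, 2013.

\bibitem{Hu} Z. Hu, \emph{Log canonical pairs with boundaries containing
ample divisors}, with an appendix by J. Park, arXiv preprint, 2017.

\bibitem{HL} Z. Hu, K. Liu, \emph{Good minimal models and termination with
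scaling for compact K\"ahler pairs}, arXiv:2611.41013.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{Li} Z. Li, \emph{On the relative Morrison--Kawamata cone conjecture
(II)}, arXiv preprint, 2023.

\bibitem{Totaro} B. Totaro, \emph{Hilbert's 14th problem over finite fields
and a conjecture on the cone of curves}, Compos. Math. 144 (2008).

\bibitem{Abund} \emph{Log abundance via pluricanonical nonvanishing},
arXiv:2612.25116.

\bibitem{Term} \emph{Termination and finiteness of log canonical MMPs with an
ample divisor in the boundary}, arXiv:2612.37599.

\end{thebibliography}

\end{document}
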